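# The depth of modular separating algebras and the fixed space of a Sylow subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ with Sylow $p$-subgroup $P$ act linearly on $V$ in characteristic $p$. We prove that every graded geometric separating algebra has depth at most $\dim V^P+c$, where $c$ depends only on $|P|$. This determines, up to a bounded error, the smallest Cohen–Macaulay defect of such an algebra. The proof rests on an exact formula for the depth of the perfect closure of $k[V]^G$. For direct summands of permutation modules, the formula gives exactly the largest depth of a separating algebra.

## 1. Introduction

Let $k$ be a field of characteristic $p>0$, let $V$ be a $k$-vector space of dimension $n$, and let $G\le \mathrm{GL}(V)$ be finite with Sylow $p$-subgroup $P$. Put $R=k[V]^G$.

By a *separating algebra* we always mean a graded geometric one: a graded subalgebra $A\subseteq R$ that separates the orbits in $\bar k\otimes V$. Such an algebra is finitely generated, and $R$ is finite and purely inseparable over it [DEK, Propositions 1.1 and 1.2]. Its *defect* is $\operatorname{cmdef}A=n-\operatorname{depth}A$.

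### Previous results

Dufresne, Elmer and Kohls [DEK, Theorem 2.1], extending Kemper [K1], bound the defect from below using a class in $H^*(G,k[V])$ that survives all powers of Frobenius. If $p$ divides $|G|$, they deduce that every separating algebra for $V^{\oplus m}$ has defect at least $m-r-1$, with $r$ independent of $m$ [DEK, Theorem 1.4]. Their Lemma 2.7 gives, more precisely,
$$\operatorname{cmdef}A\ \ge\ m\cdot\min_{g\text{ of order }p}\operatorname{codim}V^g-r-1. \tag{1}$$
They also show that a $p$-group with a Cohen–Macaulay separating algebra is generated by bireflections. Elmer [El] later proved $\operatorname{depth}A\le\operatorname{depth}R$ in some special cases. That inequality fails in general [DEK, Example 4.1].

For $R$ itself, Ellingsrud and Skjelbred [ES] proved
$$\operatorname{depth}R\ \ge\ \min\{n,\ \dim V^P+2\}. \tag{2}$$
Gordeev and Kemper [GK] gave estimates in terms of the branch locus. The exact depth is known for special classes [ES, FKS, K2], including permutation groups of order not divisible by $p^2$. Blum-Smith and Marques [BM] determined the permutation groups whose invariants are Cohen–Macaulay over all fields, and Campbell and Wehlau [CW] gave an algorithm to find the bad primes. See [K3] for a survey.

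### New results

**Theorem A.** *There is a constant $c(|P|)$, depending only on the order of $P$, such that every separating algebra satisfies*
$$\operatorname{depth}A\ \le\ \dim V^P+c(|P|).$$
*Consequently the smallest defect $e_m$ of a separating algebra for $V^{\oplus m}$ satisfies*
$$m\operatorname{codim}V^P-c(|P|)\ \le\ e_m\ \le\ \max\{0,\ m\operatorname{codim}V^P-2\}.$$

This replaces the slope in (1) by the optimal one, for every $G$ and $V$. It also shows that (2) is always sharp up to a constant depending only on $|P|$. To our knowledge this is new even for $A=R$.

Theorem A comes from an exact formula. Call $H\le G$ a *stabilizer* if it is the pointwise stabilizer of $V^H$. Let $X_H$ be the disjoint union of the $H$-sets $H/K$ over all stabilizers $K\subsetneq H$. Consider the complex
$$\cdots\to\mathbb F_p[X_H^3/H]\to\mathbb F_p[X_H^2/H]\to\mathbb F_p[X_H/H]\to\mathbb F_p\to0 .$$
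Here $\mathbb F_p[X_H^j/H]$ is in degree $j$, and the differential is the alternating sum of the maps omitting one coordinate. Let $t(H)\in\mathbb N\cup\{\infty\}$ be the first degree with nonzero homology, and put
$$\delta(G,V)=\min_{H\text{ a stabilizer}}\bigl(\dim V^H+t(H)\bigr).$$
Since $t(1)=0$, we have $\delta(G,V)\le n$.

Write $B_{\rm perf}$ for the direct limit of a ring $B$ along its Frobenius map $F$. All separating algebras have the same perfect closure $R_{\rm perf}$.

**Theorem B.** *Every separating algebra satisfies $\operatorname{depth}A\le\delta(G,V)$. Moreover, for $k$ algebraically closed,*
$$\min\{i: H^i_{R_+}(R_{\rm perf})\ne0\}=\delta(G,V).$$

The left side is Lyubeznik's $F$-depth [L2] of $R$ at the origin. In Section 6 we show that Theorem B implies both the defect bound of [DEK, Theorem 2.1] and the bireflection theorem, and that it can exceed that bound by an arbitrarily large amount.

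**Theorem C.** *If $V$ is a direct summand of a permutation module, then*
$$\max_A\operatorname{depth}A=\operatorname{depth}R=\delta(G,V).$$
*In particular, a Cohen–Macaulay separating algebra then exists if and only if $t(H)\ge\operatorname{codim}V^H$ for every stabilizer $H$. The common value is:*

1. *$\min\{m|G|,\ m+d(G)+1\}$ for $m$ copies of the regular representation of a nontrivial $p$-group, where $d(G)$ is the minimal number of generators;*
2. *$2N+(m-2)s_p(N)$ for the symmetric group $S_N$ acting on $(k^N)^{\oplus m}$ with $m\ge2$, where $s_p(N)$ is the sum of the base-$p$ digits of $N$.*

We do not know whether $\delta(G,V)$ is attained by a separating algebra for every $V$. Our proof gives no closed formula for $c(|P|)$, although $\delta(G,V)$ is computable by linear algebra over $\mathbb F_p$.

Depth, stabilizers and dimensions of fixed spaces are unchanged by field extension. **From now on $k$ is algebraically closed.** The stabilizers are then exactly the groups $G_v$ with $v\in V$. They are closed under conjugation and intersection.

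## 2. The numbers $t(H)$

The complex above is a form of Adamson's relative group homology. We collect the standard facts about it that we need.

A *family* in a finite group $H$ is a set $\mathcal F$ of $p$-subgroups, possibly empty, closed under conjugation and under taking subgroups. A *model* for $\mathcal F$ is an $H$-CW complex $Z$ such that, for each $p$-subgroup $Q$, the fixed set $Z^Q$ is contractible if $Q\in\mathcal F$ and empty otherwise.

For a finite $H$-set $X$, let $Z_X$ be the realization of the simplicial set $[j]\mapsto X^{j+1}$. It is a model for the family of $p$-subgroups having a fixed point in $X$. So every family has a model.

Let $C(Z)$ be the augmented cellular chain complex over $\mathbb F_p$, shifted so that the augmentation term is in degree $0$. Its complex of coinvariants satisfies
$$H_j(C(Z)_H)=\widetilde H_{j-1}(Z/H;\mathbb F_p),$$
where $\widetilde H_{-1}(\emptyset)=\mathbb F_p$. Let $t(H,\mathcal F)$ be the least $j$ for which this is nonzero, or $\infty$ if there is none.

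**Lemma 2.1.**

1. *The homology of $C(Z)_H$ does not depend on the model.*
2. *Let $\mathcal C$ be a set of subgroups closed under conjugation and pairwise intersection, and let $\mathcal F$ consist of the $p$-subgroups of its members. The nerve of the category of $H$-sets $H/K$, $K\in\mathcal C$, is $Z/H$ for a model $Z$ of $\mathcal F$.*
3. *The join of models for $\mathcal F$ and $\mathcal F'$ is a model for $\mathcal F\cup\mathcal F'$, and $C(Z*Z')=C(Z)\otimes C(Z')$.*
4. *Let $H=\prod H_i$, with a family $\mathcal F_i$ in each $H_i$. If $\mathcal F$ consists of the $p$-subgroups whose $i$th projection lies in $\mathcal F_i$ for some $i$, then $t(H,\mathcal F)=\sum t(H_i,\mathcal F_i)$.*

*Proof.* (1) If $Z$ and $Z'$ are models, so is $Z\times Z'$. Let $Q$ be a Sylow $p$-subgroup of $H$. By the equivariant Whitehead theorem, each projection from $Z\times Z'$ is a $Q$-homotopy equivalence. The cone of the induced chain map therefore has a $Q$-linear contraction $s$. Then $|H:Q|^{-1}\sum_{h\in H/Q}hsh^{-1}$ is an $H$-linear contraction. Now take coinvariants.

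(2) Let $Z$ be the nerve of the category of pairs $(O,x)$, where $O$ is one of the given orbits and $x\in O$. Let $H$ act by moving $x$. The quotient is the stated nerve. The category fixed by $Q$ is equivalent to the poset $\{K\in\mathcal C:K\supseteq Q\}$, which is empty or has a least element.

(3) Taking fixed points commutes with joins, and a join with a contractible factor is contractible. The chain formula is the usual one for joins.

(4) Apply (3) and the Künneth formula. ∎

For a stabilizer $H$, put
$$\mathcal F_H=\{Q\le H: Q\text{ is a }p\text{-group and }V^Q\ne V^H\}.$$
These are exactly the $p$-subgroups of the stabilizers $K\subsetneq H$. Hence $t(H)=t(H,\mathcal F_H)$.

## 3. Proof of Theorem B

We resolve $R_{\rm perf}$ by perfect closures of the polynomial rings $k[V^H]$, and then compute local cohomology one stabilizer at a time.

### 3.1. An exactness criterion

The next lemma is an instance of the principle that perfect rings behave like constructible sheaves (compare [BL]). We give a direct proof.

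**Lemma 3.1.** *Let $B$ be a finitely generated $k$-algebra and $B^\bullet$ a cosimplicial $B$-algebra with each $B^j$ finite over $B$. Suppose that, for every closed point $x$ of $\operatorname{Spec}B$, the simplicial set of $k$-points of $\operatorname{Spec}B^\bullet$ over $x$ is contractible. Then*
$$0\to B_{\rm perf}\to B^0_{\rm perf}\to B^1_{\rm perf}\to\cdots$$
*is exact.*

*Proof.* Let $M$ be the complex $B\to B^0\to B^1\to\cdots$. Frobenius commutes with its differentials. Fix $i$, and put
$$N=H^i(M),\qquad N_\infty=H^i(M_{\rm perf})=\varinjlim\nolimits_F N.$$
The hypothesis passes to quotients of $B$, and perfection kills nilpotents. By Noetherian induction, we may assume that $B$ is reduced and nonzero, and that $(M/fM)_{\rm perf}$ is exact for every nonzero $f\in B$.

By generic freeness, choose $f\neq0$ such that $B_f$ is a domain over which the following become free: the modules $M^{i-1},M^i,M^{i+1}$, the cokernels of the two differentials between them, and $N$. Let $r$ be the rank of $N_f$. For a closed point $x$ with $f(x)\ne0$ we have
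$$N/\mathfrak m_xN=H^i(M/\mathfrak m_xM),$$
compatibly with $F$.

The perfection of $M/\mathfrak m_xM$ is the augmented cochain complex of the fibre over $x$, so it is exact. Thus $F$ is nilpotent on the $r$-dimensional space $N/\mathfrak m_xN$, and $F^r$ vanishes there. Since $\bigcap_x\mathfrak m_xN_f=0$, the set $F^r(N)$ maps to zero in $N_f$. Checking on finitely many generators of $N$, we find $a$ with $f^aF^r(N)=0$.

Let $y\in N_\infty$. For all large $e$, the element $F^ey$ comes from $F^r(N)$, so $f^aF^ey=0$. As $F$ is bijective on $N_\infty$, this gives $f^{a/p^e}y=0$. Hence $f^\varepsilon N_\infty=0$ for every positive $\varepsilon\in\mathbb Z[1/p]$.

Let $J=\bigcup_e f^{1/p^e}M_{\rm perf}$. In a perfect ring all positive powers of $f$ have the same annihilator. Therefore
$$J\cong\varinjlim\Bigl(M_{\rm perf}\xrightarrow{f^{1-1/p}}M_{\rm perf}\xrightarrow{f^{1/p-1/p^2}}\cdots\Bigr),$$
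and so $H^i(J)=0$. The quotient $M_{\rm perf}/J=(M/fM)_{\rm perf}$ is exact. Thus $N_\infty=0$. ∎

### 3.2. The resolution and its filtration

Let $\mathcal O$ be the category with one object $G/H$ for each conjugacy class of stabilizers, and with $G$-maps as morphisms. For $O\in\mathcal O$, put $V(O)=\operatorname{Map}_G(O,V)$. This is a contravariant functor to vector spaces, with $V(G/H)\cong V^H$. Taking the image of a map gives compatible finite morphisms $V(O)\to V/G$.

The schemes
$$\coprod_{O_0\to\cdots\to O_j}V(O_j)\qquad(j\ge0)$$
form a simplicial scheme, finite over $V/G$ in each degree. Its fibre over an orbit $Gv$ is the nerve of the category of objects of $\mathcal O$ equipped with a $G$-map to $Gv$. That category has a terminal object, because $G_v$ is a stabilizer. By Lemma 3.1, $R_{\rm perf}$ is resolved by the complex $K$ with
$$K^j=\prod_{O_0\to\cdots\to O_j}k[V(O_j)]_{\rm perf}.$$

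List the objects of $\mathcal O$ in order of nondecreasing cardinality. Let $K_{\le a}$ consist of the cochains supported on chains whose last object is among the first $a$. A map between distinct objects strictly decreases cardinality, so $K_{\le a}$ is a subcomplex.

Let $O=G/H$ be the $a$th object, and put
$$K_H=K_{\le a}/K_{\le a-1},\qquad W=\operatorname{Aut}_G(O),\qquad L_H=k[V(O)]_{\rm perf}.$$
Let $D$ be the relative chain complex, over $k$, of the nerve of $\mathcal O/O$ modulo the nerve of the full subcategory whose objects are the non-isomorphisms $O'\to O$. A basis of $D_j$ consists of the diagrams
$$O_0\to\cdots\to O_j=O\xrightarrow{w}O,\qquad w\in W.$$
So $D_j$ is a finitely generated free $kW$-module. Evaluation on the diagrams with $w=1$ gives an isomorphism of complexes of $R$-modules
$$\operatorname{Hom}_{kW}(D,L_H)\cong K_H. \tag{3}$$

The category $\mathcal O/O$ has a terminal object. Taking fibres over the coset $H$ identifies the subcategory of non-isomorphisms, up to equivalence, with the category of $H$-orbits whose isotropy groups are stabilizers properly contained in $H$. By Lemma 2.1(2), the first nonzero homology of $D$ is in degree $t(H)$. Hence $D$ is homotopy equivalent to a complex of finitely generated projective $kW$-modules in degrees $\ge t(H)$. It is contractible if $t(H)=\infty$.

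### 3.3. Local cohomology

For an ideal $I\subseteq R$, we define $H^*_I$ of a complex by tensoring with a Čech complex. Let $h_H(I)$ be the height of $Ik[V^H]$, taken to be $\infty$ for the unit ideal. Since $L_H$ is free over $k[V^H]$, we have $H^i_I(L_H)=0$ for $i<h_H(I)$.

Write $t=t(H)$ and $h=h_H(I)$. Replacing $D$ in (3) by the projective complex just described gives
$$H^i_I(K_H)=0\quad(i<t+h), \tag{4}$$
and, when $t$ and $h$ are finite,
$$H^{t+h}_I(K_H)=\operatorname{Hom}_{kW}\bigl(H_t(D),H^h_I(L_H)\bigr). \tag{5}$$
The finite filtration of $K$ and (4) now show that
$$H^i_I(R_{\rm perf})=0\qquad\text{for }i<\min_H\bigl(t(H)+h_H(I)\bigr). \tag{6}$$
In particular, $H^i_{R_+}(R_{\rm perf})=0$ for $i<\delta:=\delta(G,V)$.

Choose a stabilizer $H$ with $\dim V^H+t(H)=\delta$, and say that $O=G/H$ is the $a$th object. Choose $v$ with $G_v=H$, and let $I\subset R$ be the maximal ideal of $Gv$. For any stabilizer $H'$, we have $h_{H'}(I)=\dim V^{H'}$ if there is a $G$-map $G/H'\to Gv$, and $h_{H'}(I)=\infty$ otherwise.

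No object before $O$ maps to $Gv$. So (4) gives
$$H^*_I(K_{\le a-1})=0,\qquad H^{\delta-1}_I(K/K_{\le a})=0.$$
Consequently $H^\delta_I(K_H)$ embeds in $H^\delta_I(R_{\rm perf})$.

The points of $V(O)$ over $Gv$ are the isomorphisms $O\to Gv$, and $W$ permutes them simply transitively. The module $H^{\dim V^H}_I(L_H)$ is the direct sum of the nonzero top local cohomology modules at these points. It is therefore a nonzero free $kW$-module. Every nonzero $kW$-module has a nonzero map to $kW$, so (5) yields
$$H^\delta_I(R_{\rm perf})\ne0. \tag{7}$$

Let $A$ be a separating algebra, $T\subseteq A$ a graded Noether normalization, and $\mathfrak n=I\cap T$. The module in (7) is a direct summand of
$$H^\delta_{\mathfrak n}(R_{\rm perf})=H^\delta_{\mathfrak n}(A_{\rm perf})=\varinjlim\nolimits_F H^\delta_{\mathfrak n}(A).$$
Thus $H^\delta_{\mathfrak n}(A)\ne0$. The Auslander–Buchsbaum formula over $T_{\mathfrak n}$ gives $\operatorname{pd}_TA\ge n-\delta$. Its graded version then gives $\operatorname{depth}A\le\delta$.

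It remains to show that $H^\delta_{R_+}(R_{\rm perf})\neq0$. Suppose it vanishes. Then every element of $H^\delta_{R_+}(R)$ is killed by a power of Frobenius. By the Hartshorne–Speiser–Lyubeznik theorem [L1, Proposition 4.4], a single power suffices. So for some $q=p^e$, the inclusion $R\to R^{1/q}$ induces zero on $H^\delta_{T_+}$.

By graded local duality, the map
$$\operatorname{Ext}_T^{n-\delta}(R^{1/q},T)\to\operatorname{Ext}_T^{n-\delta}(R,T)$$
is zero. Local duality at $\mathfrak n$ shows that $F^e$ kills $H^\delta_{\mathfrak n}(R)$. This contradicts (7) and proves Theorem B. ∎

## 4. Proof of Theorem A

We must show that $t(H)$ is finite when $H$ is the pointwise stabilizer of $V^P$. This follows from a general nonvanishing theorem.

**Theorem 4.1.** *Let $\mathcal F$ be a family in a finite group $H$ with Sylow $p$-subgroup $P$. Then $t(H,\mathcal F)<\infty$ if and only if $P\notin\mathcal F$. In that case $t(H,\mathcal F)$ is bounded by a constant $c(|P|)$.*

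We use two published results. Cohomology has coefficients in $\mathbb F_p$, and $\operatorname{Rep}(E,W)$ denotes the set of conjugacy classes of homomorphisms $E\to W$.

**Lannes' theorem** ([La]; [Sc, Chapter 3]). Let $E$ be an elementary abelian $p$-group. On unstable modules over the Steenrod algebra, the left adjoint $T_E$ of $H^*(BE)\otimes-$ is exact and commutes with suspension. For a finite group $W$, the homomorphisms $E\times C_W(\rho)\to W$ induce an isomorphism
$$T_EH^*(BW)\cong\prod_{\rho\in\operatorname{Rep}(E,W)}H^*(BC_W(\rho)).$$

**Webb's theorem** ([We]; see also [Sy]). If $p$ divides $|W|$, then the quotient by $W$ of the order complex of nontrivial elementary abelian $p$-subgroups of $W$ has Euler characteristic $1$.

Step 1 below is Słomińska's decomposition [Sł]. Step 2 is a standard way of applying $T_E$ to a homotopy colimit (compare [BLO, §4]).

*Proof of Theorem 4.1.* If $P\in\mathcal F$, a point is a model and $t=\infty$. If $\mathcal F$ is empty, then $t=0$. So assume that $\mathcal F$ is nonempty and $P\notin\mathcal F$.

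*Step 1: a convenient model.* Let $\mathcal G_j$ be the finite groupoid whose objects are the chains $O_0\to\cdots\to O_j$ of non-isomorphisms between orbits $H/Q$ with $Q\in\mathcal F$. Its morphisms are the isomorphisms of diagrams. It is empty for large $j$. Omitting objects makes $B\mathcal G_\bullet$ a semisimplicial space. Let $Y$ be its realization.

Define $\widetilde{\mathcal G}_j$ in the same way, using chains with compatible base points, and let $Z$ be the resulting realization. The group $H$ acts by moving base points, and $Z/H=Y$. For a $p$-subgroup $Q$, taking isotropy groups gives an equivalence from $\widetilde{\mathcal G}_j^{\,Q}$ to the set of chains $Q_0<\cdots<Q_j$ in $\mathcal F$ with $Q\le Q_0$. So $Z^Q$ is homotopy equivalent to the order complex of $\{Q'\in\mathcal F:Q'\ge Q\}$. Thus $Z$ is a model.

The components of $\mathcal G_j$ correspond to the conjugacy classes of chains $\sigma=(Q_0<\cdots<Q_j)$ in $\mathcal F$. Write $|\sigma|=j$. The automorphism group of such a component is
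$$W_\sigma=\Bigl(\bigcap_iN_H(Q_i)\Bigr)\Big/Q_0 .$$
Every $W_\sigma$ has order divisible by $p$. Indeed, for $j\ge1$ it contains the nontrivial $p$-group $N_{Q_1}(Q_0)/Q_0$. For $j=0$, replace $Q_1$ by a Sylow subgroup containing $Q_0$; the containment is proper because $P\notin\mathcal F$.

*Step 2: applying $T_E$.* Suppose, for a contradiction, that $Y$ is $\mathbb F_p$-acyclic. For an elementary abelian $p$-group $E$, let $Y(E)$ be the realization of $B\operatorname{Fun}(E,\mathcal G_\bullet)$, where $E$ is viewed as a category with one object. Evaluation gives a map $BE\times Y(E)\to Y$, and hence a map
$$T_EH^*(Y)\to H^*(Y(E)). \tag{8}$$

Evaluation respects the finite filtrations by semisimplicial degree. The stages $Y_j$ of the filtration of $Y$ fit into exact sequences of unstable modules
$$\Sigma H^*(Y_{j-1})\to\Sigma^jH^*(B\mathcal G_j)\to H^*(Y_j)\to H^*(Y_{j-1})\to\Sigma^{j-1}H^*(B\mathcal G_j)$$
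for $j\geq 1$, and likewise for $Y(E)$. By Lannes' theorem, the analogue of (8) for each $B\mathcal G_j$ is an isomorphism. Induction and the five lemma show that (8) is an isomorphism.

Since $T_E\mathbb F_p=\mathbb F_p$, the space $Y(E)$ is $\mathbb F_p$-acyclic. It has finitely many cells in each dimension, so it is also $\mathbb Q$-acyclic.

Finite groups have no rational homology in positive degrees. The rational homology of $Y(E)$ is therefore computed by an $\operatorname{Aut}(E)$-equivariant complex with terms $\bigoplus_{|\sigma|=j}\mathbb Q[\operatorname{Rep}(E,W_\sigma)]$. Hence
$$\sum_\sigma(-1)^{|\sigma|}\,\mathbb Q[\operatorname{Rep}(E,W_\sigma)]=1 \tag{9}$$
in the rational representation ring of $\operatorname{Aut}(E)$.

*Step 3: counting flags.* Let $\operatorname{Inj}(E,W)\subseteq\operatorname{Rep}(E,W)$ consist of the injective classes, and put
$$\alpha(E)=\sum_\sigma(-1)^{|\sigma|}\,\mathbb Q[\operatorname{Inj}(E,W_\sigma)].$$
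For $E=0$, equation (9) says
$$\alpha(0)=\sum_\sigma(-1)^{|\sigma|}=1. \tag{10}$$

Sort homomorphisms by their kernels. The left side of (9) becomes a sum over the $\operatorname{Aut}(E)$-orbits of subgroups $E'\le E$. The term for $E'$ is obtained by inflating $\alpha(E/E')$ to the stabilizer of $E'$ and inducing to $\operatorname{Aut}(E)$. The term for $E'=E$ is $1$. By induction on the rank, $\alpha(E)=0$ for every $E\ne0$.

For positive integers $\mathbf r=(r_0<\cdots<r_l)$, let $f_{\mathbf r}(W)$ be the number of conjugacy classes of chains of elementary abelian $p$-subgroups of $W$ with these ranks. Take $E$ of rank $r_l$, and let $\Gamma\le\operatorname{Aut}(E)$ be the stabilizer of a flag of type $\mathbf r$. Then
$$f_{\mathbf r}(W)=\dim\mathbb Q[\operatorname{Inj}(E,W)]^\Gamma .$$
So $\alpha(E)=0$ gives $\sum_\sigma(-1)^{|\sigma|}f_{\mathbf r}(W_\sigma)=0$ for every $\mathbf r$.

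Since $p$ divides $|W_\sigma|$, Webb's theorem gives $\sum_{\mathbf r}(-1)^lf_{\mathbf r}(W_\sigma)=1$ for every $\sigma$. Therefore
$$\sum_\sigma(-1)^{|\sigma|}=\sum_{\mathbf r}(-1)^l\sum_\sigma(-1)^{|\sigma|}f_{\mathbf r}(W_\sigma)=0.$$
This contradicts (10). Hence $t(H,\mathcal F)<\infty$.

*Step 4: uniformity.* For $K\le H$, the cohomology $\widetilde H^*(Z/K)$ is computed by the $K$-invariant augmented cochains on $Z$. These groups have restrictions and transfers satisfying the double coset formula, and restriction followed by transfer is multiplication by the index.

The Cartan–Eilenberg stable elements argument [CE, XII.10.1] therefore identifies $\widetilde H^*(Z/H)$ with the set of $x\in\widetilde H^*(Z/P)$ satisfying
$$\varphi^*x=\operatorname{res}^P_Qx$$
for all $Q\le P$ and all $\varphi:Q\to P$ induced by conjugation in $H$. Here $\varphi^*$ is induced by a $\varphi$-equivariant map $Z\to Z$. Any two such maps are equivariantly homotopic, by obstruction theory, because the relevant fixed sets in the target are contractible.

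Thus $t(H,\mathcal F)$ depends only on $P$, the members of $\mathcal F$ inside $P$, and the set of maps $\varphi$. For given $|P|$ there are finitely many such data up to isomorphism. Let $c(|P|)$ be the largest finite value that occurs. ∎

*Proof of Theorem A.* Let $H$ be the pointwise stabilizer of $V^P$. Then $V^H=V^P$, the group $P$ is a Sylow subgroup of $H$, and $P\notin\mathcal F_H$. Theorems B and 4.1 give
$$\operatorname{depth}A\le\dim V^P+t(H)\le\dim V^P+c(|P|).$$
Applying this to $V^{\oplus m}$ gives the lower bound for $e_m$. The upper bound is (2), since the invariant ring is itself a separating algebra. ∎

## 5. Proof of Theorem C

We use the well-known Frobenius splitting of permutation invariants. If $U$ is a permutation module, then $k[U]_{\rm perf}$ has a basis of monomials with exponents in $\mathbb Z[1/p]_{\ge0}$. Discarding the monomials with a nonintegral exponent is a $G$-equivariant $k[U]$-linear retraction onto $k[U]$.

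If $V$ is a direct summand of $U$, the composite
$$k[V]_{\rm perf}\to k[U]_{\rm perf}\to k[U]\to k[V]$$
is an equivariant $k[V]$-linear retraction. Taking invariants shows that $R$ is a direct summand of the $R$-module $R_{\rm perf}$. Theorem B gives $\operatorname{depth}R\ge\delta(G,V)$, and also $\operatorname{depth}A\le\delta(G,V)$ for every $A$, including $R$. This proves the general statement.

### Regular representations

**Lemma 5.1.** *If $H$ is a nontrivial $p$-group and $\mathcal F$ consists of all its proper subgroups, then $t(H,\mathcal F)=d(H)+1$.*

*Proof.* Use the model $Z_X$, where $X$ is the union of the sets $H/M$ with $M$ maximal. The Frattini subgroup acts trivially on it. So we may assume that $H$ is elementary abelian of rank $d\geq1$.

For a set $\mathcal M$ of hyperplanes of $H$ with zero intersection, write $t(H,\mathcal M)$ for the invariant of the family they generate. We prove that $t(H,\mathcal M)\ge d+1$, with equality if $\mathcal M$ contains all hyperplanes. We use induction on $d$ and then on $|\mathcal M|$.

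If $d=1$, the orbit space is $BC_p$, so $t=2$. If $|\mathcal M|=d$, Lemma 2.1(4) gives $t=2d$.

Otherwise $d\geq 2$, and we can choose $M\in\mathcal M$ such that $\mathcal M'=\mathcal M\setminus\{M\}$ still has zero intersection. Let $Z'$ be a model for $\mathcal M'$. As an $M$-space, it is a model for
$$\mathcal M''=\{M'\cap M:M'\in\mathcal M'\},$$
a set of hyperplanes of $M$ with zero intersection.

The join $Z=Z'*Z_{H/M}$ is a model for $\mathcal M$. The unaugmented chain complex $\Pi$ of $Z_{H/M}$ is a free resolution of $\mathbb F_p$ over $\mathbb F_p[H/M]$. Lemma 2.1(3) gives a degreewise split exact sequence
$$0\to C(Z')_H\to C(Z)_H\to\bigl(C(Z')_M\otimes_{H/M}\Pi\bigr)[1]\to0.$$
A nonzero module over $\mathbb F_p[H/M]$ has nonzero coinvariants. So the first homology of the right-hand complex is exactly in degree $t(M,\mathcal M'')+1\ge d+1$. The left-hand complex has no homology below degree $d+1$, by induction. This proves the inequality.

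If $\mathcal M$ contains all hyperplanes, then so does $\mathcal M''$, and $t(M,\mathcal M'')=d$. Since $H_d(C(Z')_H)=0$, the group $H_{d+1}(C(Z)_H)$ surjects onto a nonzero group. ∎

For $V=(kG)^{\oplus m}$, every subgroup $H$ is a stabilizer and $\dim V^H=m|G:H|$. For a nontrivial $p$-group we obtain
$$\delta(G,V)=\min\Bigl\{m|G|,\ \min_{H\ne1}\bigl(m|G:H|+d(H)+1\bigr)\Bigr\}.$$
Since $d(G)\le d(H)+|G:H|-1$, the inner minimum is attained at $H=G$. This proves part 1.

### Symmetric groups

Let $\mathcal F_N$ be the family of intransitive $p$-subgroups of $S_N$. The universal space $Z_N$ for all intransitive subgroups is a model for it. We use two known results on the symmetric powers $\mathrm{Sp}^N$ of the sphere spectrum.

* The quotient $\mathrm{Sp}^N/\mathrm{Sp}^{N-1}$ is the suspension spectrum of the unreduced suspension of $Z_N/S_N$ (Lesh [Le]).
* Its mod $p$ cohomology vanishes unless $N$ is a power of $p$. For $N=p^a$ it has a basis given by the admissible Steenrod monomials of length $a$ that do not end in a Bockstein (Nakaoka [Na]; see also [MP]).

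The lowest degree of such a monomial is $2(p^a-1)$. Hence $t(S_N,\mathcal F_N)=2N-2$ if $N$ is a power of $p$, including $N=1$, and it is infinite otherwise.

The stabilizers for $(k^N)^{\oplus m}$ are the Young subgroups $H=S_{N_1}\times\cdots\times S_{N_\ell}$, and $\dim V^H=m\ell$. A $p$-subgroup lies in $\mathcal F_H$ exactly when it is intransitive on some block. By Lemma 2.1(4), $t(H)$ is finite only when every $N_i$ is a power of $p$. In that case
$$\dim V^H+t(H)=2N+(m-2)\ell.$$
The least number of powers of $p$ with sum $N$ is $s_p(N)$. This proves part 2. ∎

## 6. Comparison with the earlier theorems

### The cohomological bound

Let $r\ge1$ be least such that some homogeneous $g\in H^r(G,k[V])$ survives all powers of Frobenius. Put $I=\operatorname{Ann}_R(g)$ and $h=\operatorname{ht}I$. Then [DEK, Theorem 2.1] gives $\operatorname{cmdef}A\ge h-r-1$. We claim that always
$$n-\delta(G,V)\ \ge\ h-r-1.$$

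We may assume $h\ge r+2$. Put $L=k[V]_{\rm perf}$. As in [ES], consider the spectral sequence with $E_2^{ij}=H^i_I(H^j(G,L))$. Its abutment vanishes in degrees below $h$, because $H^i_I(L)=0$ for $i<h$. The rows $0<j<r$ vanish, and $g$ gives a nonzero element of $E_2^{0r}$. Hence $H^{r+1}_I(R_{\rm perf})\ne0$.

By (6), some stabilizer $H$ satisfies
$$t(H)+h_H(I)\le r+1. \tag{11}$$
Since $h_H(I)\ge\dim V^H-(n-h)$, the claim follows.

### Bireflections

**Corollary 6.1.** *If some separating algebra has defect $e$, then every stabilizer is generated by its elements of order prime to $p$ and its elements $g$ with $\operatorname{codim}V^g\le e+2$.*

*Proof.* Let $H$ be a minimal counterexample. The listed elements generate a normal subgroup whose quotient is a nontrivial $p$-group. So they lie in a normal subgroup $M$ of index $p$. By minimality, $M$ contains every stabilizer properly contained in $H$.

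There are therefore $H$-maps $H\to X_H\to H/M$. They factor $BH\to B(H/M)$ through $Z_{X_H}/H$. That map is nonzero on $H_1(-;\mathbb F_p)$, so $t(H)\le2$. Theorem B gives $\operatorname{codim}V^H\le e+2$. Then every element of $H$ is among those listed, a contradiction. ∎

For a $p$-group, the case $e=0$ and $H=G$ is the bireflection theorem [DEK, Theorem 1.5].

### The improvement is unbounded

Let $G=\mathbb F_p^d$ act on $U=k^d\oplus k$ by
$$a\cdot(x,z)=\Bigl(x,\ z+\sum a_ix_i\Bigr),$$
and let $V=U^{\oplus m}$ with $m\ge2$. Every subgroup is a stabilizer. One of rank $s\ge1$ has $\operatorname{codim}V^H=ms$ and, by Lemma 5.1, $t(H)=s+1$. Taking $H=G$ in Theorem B gives
$$\operatorname{cmdef}A\ \ge\ (m-1)d-1.$$

In [DEK, Theorem 2.1] we have $r=1$ here. If $h\ge3$, then (11) forces $H$ to have rank one and $I$ to vanish on $V^H$, so $h\le m$. That theorem therefore gives at most $m-2$, whichever class is chosen.

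For $m=2$, every element of $G$ is a bireflection and the cohomological bound gives no obstruction. Nevertheless, every separating algebra has defect at least $d-1$.
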